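\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\newcommand{\eps}{\varepsilon}
\newcommand{\xR}{\mathbf{R}}
\newcommand{\xC}{\mathbf{C}}

\title[Concentration of quasimodes]{Concentration of quasimodes near submanifolds and the heat parametrix at imaginary times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the bounds of Burq and Zuily for the $L^2$ mass of Laplace quasimodes in thin tubes around a submanifold. The argument is the same in every codimension. It needs no frequency localization, no stationary phase expansion and no dyadic decomposition.

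\medskip
\noindent\textsc{R\'esum\'e.}
Nous donnons une preuve courte et autonome des estimations de Burq et Zuily sur la masse $L^2$ des quasimodes du laplacien dans des tubes minces autour d'une sous-vari\'et\'e. L'argument est le m\^eme en toute codimension. Il n'utilise ni localisation en fr\'equence, ni phase stationnaire, ni d\'ecomposition dyadique.
\end{abstract}

\maketitle

\section{Notations and main result}

Throughout, $(M,g)$ is a smooth closed Riemannian manifold of dimension $n$, with Laplacian $\Delta_g$, distance $d$ and volume element $dv_g$. The scalar product and the norm of $L^2(M)$ are written $(\cdot,\cdot)$ and $\Vert\cdot\Vert$.

This note is concerned with the amount of mass that an approximate eigenfunction of $\Delta_g$ can carry on a small set. Sogge's $L^p$ estimates \cite{So88}, extended to semiclassical quasimodes by Koch--Tataru--Zworski \cite{KTZ07}, give a first answer. Traces on submanifolds were bounded by Burq--G\'erard--Tzvetkov \cite{BGT07}, Hu \cite{Hu09} and Tacy \cite{Ta10}. Wang--Zhang \cite{WZ26} have recently shown that the logarithmic loss for traces in codimension two cannot be dropped in general. For tubes whose width shrinks with the frequency, the basic result is the following theorem of Burq and Zuily \cite[Theorem 1.1]{BZ16}; see Krupchyk \cite{Kr16} for $L^p$ versions and Tacy \cite{Ta16} for sharp examples. Our aim is to give it a simpler proof.

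\begin{thm}[Burq--Zuily]\label{main}
Let $1\le k\le n-1$ and let $\Sigma$ be a compact subset of a smooth $k$-dimensional submanifold of $M$. Set $N_\beta=\{x\in M: d(x,\Sigma)<\beta\}$ and
\[
\omega(\alpha)=
\begin{cases}
\alpha & \text{if } k\le n-3,\\
\alpha\,(1+|\log\alpha|)^{1/2} & \text{if } k=n-2,\\
\alpha^{1/2} & \text{if } k=n-1.
\end{cases}
\]
Then one can find $C,h_0>0$ such that
\begin{equation}\label{main-est}
\Vert\psi\Vert_{L^2(N_{\alpha h^{1/2}})}\le C\,\omega(\alpha)\Big(\Vert\psi\Vert+\frac1h\Vert(h^2\Delta_g+1)\psi\Vert\Big)
\end{equation}
whenever $0<h\le h_0$, $0<\alpha<1$ and $\psi\in H^2(M)$.
\end{thm}

\begin{rema}
Compactness of $\Sigma$ is implicit in \cite{BZ16}. In codimension two the factor is stated there as $\alpha|\log\alpha|$, which has to be read for $\alpha$ away from $1$. In that range \eqref{main-est} is slightly stronger, but the square root can also be extracted from the original proof. The decay rates for weakly damped waves obtained in \cite{BZ16} depend only on the statement of Theorem~\ref{main}, and we do not return to them.
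\end{rema}

The only proof for general $k$ that we know of is the one in \cite{BZ16}, which \cite{Kr16} follows. It reduces quasimodes to spectral clusters, with a separate elliptic argument for distant frequencies. It then quotes two results of \cite{BGT07}. The first describes a smoothed spectral projector $\chi_\lambda$, by means of the wave parametrix and stationary phase. The second expands the kernel of $\chi_\lambda\chi_\lambda^*$, by stationary phase again. The resulting phase is $d(x,y)$, which is singular on the diagonal and has a degenerate mixed Hessian. One must therefore remove a neighborhood of the diagonal, cut the rest into dyadic shells and then into almost orthogonal cubes, rescale, and compute ranks.

We work instead with the Schr\"odinger group and the phase
\begin{equation}\label{phase}
\Phi(t,x,y)=t+\frac{d(x,y)^2}{4t}.
\end{equation}
The distance $d(x,y)$ is the critical value of $\Phi$ in $t$, so the difficulties above appear when one integrates in time first. \emph{We take operator norms first and integrate in time last.} Since $d^2$ is smooth across the diagonal and its mixed Hessian is definite, the nondegenerate oscillatory integral lemma applies directly, both on $M$ and on slices parallel to $\Sigma$. The three values of $\omega(\alpha)^2$ are then the three behaviors of the integral
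\[
\int_0^1\min\big(1,(\alpha^2/t)^{\frac{n-k}2}\big)\,dt .
\]
A second observation removes all frequency cutoffs: \emph{after averaging in time}, the ordinary heat parametrix, taken at imaginary times, approximates the Schr\"odinger group up to a bounded kernel. Finally, a convex weight in the average reaches quasimodes directly, without spectral clusters.

The separate ingredients have a long history. Deducing a weighted bound from the time decay of a unitary group is Kato's method \cite{Ka66}, and the convex weight comes from P\'olya's criterion for positive Fourier transforms. The parametrix is that of Minakshisundaram--Pleijel \cite{MP49}; integrating it over imaginary times is the Schwinger--DeWitt proper time method of physics. Dispersion on compact manifolds for times of order $h$ and frequency localized data is due to Burq--G\'erard--Tzvetkov \cite{BGT04}. The closest relative of our Proposition~\ref{disp} is the $L^2$ decay estimate of Tacy \cite[Section 4]{Ta10} for a restricted propagator. There a space variable serves as time, and the proof goes through a microlocal factorization and stationary phase. The oscillatory integral lemma is H\"ormander's \cite{Ho73}. Its use with frozen transverse variables and the threshold $\alpha^2$ both appear in \cite{BZ16}. Our contribution is the shorter route through these ideas.

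In Section~\ref{sec2} we define the approximate propagator, state its two properties and derive Theorem~\ref{main} from them. Section~\ref{sec3} establishes these properties. The two classical lemmas we need are proved in an appendix, so that nothing from the works above is taken for granted.

\section{From dispersive estimates to concentration estimates}\label{sec2}

\subsection{The approximate propagator}

Let $m=n-k$. For $0<h\le1$ consider the self-adjoint operator
\[
A=\frac1h(h^2\Delta_g+1),\qquad D(A)=H^2(M).
\]
Fix $\delta\in(0,1)$ with $4\delta$ smaller than the injectivity radius, so that $d^2$ is smooth near $\{d\le4\delta\}\subset M\times M$. Set $J=3n$ and
\[
G_z(x,y)=(4\pi z)^{-n/2}e^{-d(x,y)^2/4z},\qquad z\in\xC\setminus(-\infty,0].
\]
The usual construction of the heat parametrix (Lemma~\ref{heat}) gives functions $a_j,b_j\in C^\infty(M\times M)$, supported in $\{d\le 4\delta\}$, such that
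\begin{gather}
(\partial_z-\Delta_g)\Big(G_z\sum_{j=0}^Jz^ja_j\Big)=G_z\sum_{j=-1}^Jz^jb_j,\label{heat1}\\
a_0(x,x)=1,\qquad b_j=0\ \text{ on }\{d\le3\delta\}\ \text{ for } j<J.\label{heat2}
\end{gather}
Here and below, differential operators act on kernels in the variable $x$. Taking $z=iht$, we define $T(t)$ for $t>0$ as the operator whose kernel with respect to $dv_g$ is
\begin{equation}\label{defT}
e^{it/h}G_{iht}\sum_{j=0}^J(iht)^ja_j=(4\pi iht)^{-n/2}\,e^{i\Phi/h}\sum_{j=0}^J(iht)^ja_j .
\end{equation}
The first property of $T(t)$ is that it disperses in the $m$ directions transverse to $\Sigma$.

\begin{prop}\label{disp}
For each $p\in\Sigma$ there are an open neighborhood $U$ of $p$ in $M$ and $C>0$ with the following property. If $h,t,\alpha\in(0,1]$ and $B=U\cap N_{\alpha h^{1/2}}$, then $\vol(B)\le C\alpha^m$ and
\[
|(T(t)v,v)|\le C\min\big(1,(\alpha^2/t)^{m/2}\big)\Vert v\Vert^2,\qquad v\in C_0^\infty(B).
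\]
\end{prop}

The second is that $T(t)$ is close to $e^{itA}$ on average.

\begin{prop}\label{rem}
Let $\rho\in C^\infty([0,+\infty))$ vanish for $t\ge\delta$. There is $C>0$ such that for $0<h\le1$ and $v\in C^\infty(M)$,
\[
\Big|\int_0^\delta\rho(t)\big(T(t)v-e^{itA}v,v\big)\,dt\Big|\le C\Vert v\Vert_{L^1(M)}^2 .
\]
\end{prop}

\subsection{Proof of Theorem \ref{main} assuming Propositions \ref{disp} and \ref{rem}}

Choose $\rho$ as in Proposition~\ref{rem}, real, convex and not identically zero. Two integrations by parts give
\[
\kappa(\mu):=\int_0^\delta\rho(t)\cos(t\mu)\,dt=\int_0^\delta\rho''(t)\,\frac{1-\cos(t\mu)}{\mu^2}\,dt,\qquad\mu\in\xR,
\]
where the quotient equals $t^2/2$ at $\mu=0$. Thus $\kappa$ is continuous and positive. Moreover $\mu^2\kappa(\mu)\to\int_0^\delta\rho''>0$ as $|\mu|\to\infty$, by the Riemann--Lebesgue lemma. Hence $(1+\mu^2)^{-1}\le C\kappa(\mu)$ on $\xR$, and by the spectral theorem
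\begin{equation}\label{polya}
\Vert(A-i)^{-1}v\Vert^2\le C(\kappa(A)v,v)=C\re\int_0^\delta\rho(t)\,(e^{itA}v,v)\,dt .
\end{equation}

Let $B$ be as in Proposition~\ref{disp} and $v\in C_0^\infty(B)$. We have $\Vert v\Vert_{L^1(M)}^2\le\vol(B)\Vert v\Vert^2\le C\alpha^m\Vert v\Vert^2$. So \eqref{polya} and the two propositions yield
\[
\Vert(A-i)^{-1}v\Vert^2\le C\Big(\alpha^m+\int_0^1\min\big(1,(\alpha^2/t)^{m/2}\big)\,dt\Big)\Vert v\Vert^2 .
\]
The integral equals
\[
\alpha^2+\alpha^m\int_{\alpha^2}^1t^{-m/2}\,dt\le
\begin{cases}
3\alpha^2 & \text{if } m\ge3,\\
\alpha^2(1+2|\log\alpha|) & \text{if } m=2,\\
2\alpha & \text{if } m=1,
\end{cases}
\]
and $\alpha^m\le\omega(\alpha)^2$. Therefore $\Vert(A-i)^{-1}v\Vert\le C\omega(\alpha)\Vert v\Vert$, and for $\psi\in H^2(M)$,
\[
|(\psi,v)|=\big|\big((A+i)\psi,(A-i)^{-1}v\big)\big|\le C\omega(\alpha)\big(\Vert\psi\Vert+\Vert A\psi\Vert\big)\Vert v\Vert .
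\]
Since $C_0^\infty(B)$ is dense in $L^2(B)$, this bounds $\Vert\psi\Vert_{L^2(B)}$ by the right hand side of \eqref{main-est}. Finitely many of the sets $U$ cover $\Sigma$, and they cover $N_{\alpha h^{1/2}}\subset N_{h^{1/2}}$ when $h$ is small. Theorem~\ref{main} follows. \qed

\section{Estimates on the approximate propagator (Proof of Propositions \ref{disp} and \ref{rem})}\label{sec3}

\subsection{The dispersive estimate}

We prove Proposition~\ref{disp}. Take coordinates $x=(x',x'')\in\xR^k\times\xR^m$ centered at $p$, in which $\Sigma$ lies in $\{x''=0\}$, and set $\phi=d^2/4$. Since
\[
d(x,y)^2=\sum_{i,j} g_{ij}(y)(x_i-y_i)(x_j-y_j)+O(|x-y|^3),
\]
the mixed Hessian of $\phi$ at $(p,p)$ is $-\frac12(g_{ij}(p))$. So on a small open cube $V$ centered at $0$,
\begin{equation}\label{definite}
\sum_{i,j}\frac{\partial^2\phi}{\partial x_i\partial y_j}(x,y)\,\xi_i\xi_j\le-c|\xi|^2\qquad\text{for all } x,y\in V\text{ and all }\xi,
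\end{equation}
with $c>0$. Let $\zeta\in C_0^\infty(V)$ be equal to $1$ on an open neighborhood $U$ of $p$. The map $\zeta(x)x''$, extended by zero, is Lipschitz on $M$ and vanishes on $\Sigma$. Hence
\begin{equation}\label{tube}
B\subset\{x\in V:|x''|\le C\alpha h^{1/2}\},
\end{equation}
which gives the bound on $\vol(B)$.

For $v\in C_0^\infty(B)$, formula \eqref{defT} shows that
\[
|(T(t)v,v)|=(4\pi ht)^{-n/2}\Big|\iint e^{i\phi(x,y)/(ht)}a(x,y)\,v(y)\overline{v(x)}\,dx\,dy\Big|,
\]
where $a=\zeta(x)\zeta(y)\big(\det g(x)\det g(y)\big)^{1/2}\sum_j(iht)^ja_j(x,y)$ stays in a bounded subset of $C_0^\infty(V\times V)$. Lemma~\ref{horm}, in dimension $n$ and with $s=ht$, gives $|(T(t)v,v)|\le C\Vert v\Vert^2$.

Now freeze $x''$ and $y''$. Taking $\xi=(\xi',0)$ in \eqref{definite}, we see that Lemma~\ref{horm} also applies in dimension $k$ to the variables $(x',y')$, uniformly in $(x'',y'')$. We then integrate in $(x'',y'')$ and use the Cauchy--Schwarz inequality together with \eqref{tube}:
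\[
|(T(t)v,v)|\le C(ht)^{-m/2}\Big(\int\Vert v(\cdot,x'')\Vert_{L^2(\xR^k)}\,dx''\Big)^2
\le C(ht)^{-m/2}(\alpha h^{1/2})^m\Vert v\Vert^2 .
\]
The last expression is $C(\alpha^2/t)^{m/2}\Vert v\Vert^2$, as required. \qed

\subsection{The remainder}

We prove Proposition~\ref{rem}. Fix $h\in(0,1]$ and $v\in C^\infty(M)$.

\subsubsection{The initial value}
We have $T(t)v\to v$ uniformly on $M$ as $t\to0^+$. Indeed, the change of variables $y=\exp_xX$ gives
\[
T(t)v(x)=e^{it/h}\sum_{j=0}^J(iht)^j\Big[(4\pi iht)^{-n/2}\int_{\xR^n}e^{i|X|^2/(4ht)}w_{j,x}(X)\,dX\Big],
\]
where the $w_{j,x}$ are bounded in $C_0^\infty(\xR^n)$ uniformly in $x$, and $w_{0,x}(0)=v(x)$ by \eqref{heat2}. The bracket is the value at the origin of the Euclidean Schr\"odinger evolution of $w_{j,x}$, that is $(2\pi)^{-n}\int e^{-iht|\xi|^2}\widehat w_{j,x}(\xi)\,d\xi=w_{j,x}(0)+O(ht)$.

\subsubsection{Duhamel's formula}
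By \eqref{heat1}, the operator $E(t)=(\partial_t-iA)T(t)$ has kernel
\begin{equation}\label{defE}
E(t,x,y)=ih\,(4\pi iht)^{-n/2}\,e^{i\Phi/h}\sum_{j=-1}^J(iht)^jb_j(x,y).
\end{equation}
Let $\theta\in C^\infty(\xR)$ vanish on $(-\infty,1]$ and equal $1$ on $[2,+\infty)$, and put $\theta_\eps(t)=\theta(t/\eps)$. The function $\theta_\eps(t)T(t)v$ is smooth on $[0,\delta]\times M$ and vanishes near $t=0$, so
\[
\theta_\eps(t)T(t)v-\int_0^te^{i(t-s)A}\theta_\eps'(s)T(s)v\,ds=\int_0^te^{i(t-s)A}\theta_\eps(s)E(s)v\,ds .
\]
By the previous step, the left hand side is bounded in $L^2(M)$ uniformly in $\eps$ and $t\in(0,\delta]$, and it tends to $T(t)v-e^{itA}v$ as $\eps\to0$. We multiply by $\rho(t)$, integrate, and set $t=\tau+s$ on the right. This gives
\begin{equation}\label{duhamel}
\int_0^\delta\rho(t)\big(T(t)v-e^{itA}v,v\big)\,dt=\lim_{\eps\to0}\int_0^\delta\big(e^{i\tau A}F_{\eps,\tau}v,v\big)\,d\tau,
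\end{equation}
where $F_{\eps,\tau}$ is the operator with kernel
\[
F_{\eps,\tau}(x,y)=\int_0^\delta f(s)E(s,x,y)\,ds,\qquad f(s)=\rho(\tau+s)\theta_\eps(s).
\]
We shall check that, uniformly in $h,\eps,\tau,x,y$,
\begin{equation}\label{claim}
|(1-\Delta_g)^nF_{\eps,\tau}(x,y)|\le C .
\end{equation}
This is enough. Indeed $e^{i\tau A}$ is unitary and commutes with $\Delta_g$, so the Sobolev embedding gives
\[
\Vert e^{i\tau A}F_{\eps,\tau}v\Vert_{L^\infty(M)}\le C\Vert(1-\Delta_g)^nF_{\eps,\tau}v\Vert\le C\Vert v\Vert_{L^1(M)},
\]
and Proposition~\ref{rem} follows from \eqref{duhamel}.

\subsubsection{Proof of \eqref{claim}}
An $x$-derivative falling on $e^{i\Phi(s,x,y)/h}$ produces $(hs)^{-1}$ times a smooth function of $(x,y)$. By \eqref{defE}, $(1-\Delta_g)^nF_{\eps,\tau}$ is therefore a finite sum of terms
\[
h\,b(x,y)\,I_\nu(f),\qquad I_\nu(f)=\int_0^\delta e^{i\Phi(s,x,y)/h}(hs)^\nu f(s)\,ds,
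\]
where the exponents $\nu\in\xR$ and the functions $b\in C^\infty(M\times M)$ do not depend on $h,\eps,\tau$. If $\nu\ge0$ then $I_\nu(f)$ is bounded. This covers the terms coming from $b_J$, for which $\nu\ge J-\frac n2-2n>0$.

In all the other terms we may assume $d=d(x,y)\ge3\delta$, by \eqref{heat2}. Since $\partial_s\Phi=1-d^2/(4s^2)$, we have
\[
e^{i\Phi/h}=hs^2q\,\partial_se^{i\Phi/h},\qquad q(s)=\frac{4i}{d^2-4s^2}.
\]
On $[0,\delta]$ we have $d^2-4s^2\ge5\delta^2$, so $q$ and each of its derivatives are uniformly bounded. The function $f$ vanishes near $s=0$ and to infinite order at $s=\delta$, and each $(s\partial_s)^lf$ is bounded uniformly in $\eps$ and $\tau$. An integration by parts gives
\[
I_\nu(f)=I_{\nu+1}(\tilde f),\qquad\tilde f=-(s\partial_s+\nu+2)(qf),
\]
and $\tilde f$ has the same properties as $f$, uniformly in $(x,y)$. After finitely many steps the exponent is nonnegative, so $I_\nu(f)$ is bounded. This proves \eqref{claim}, hence Proposition~\ref{rem}. \qed

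\appendix
\section{Some classical results}

\subsection{The heat parametrix}

The following construction is due to Minakshisundaram and Pleijel \cite{MP49}.

\begin{lemm}\label{heat}
There are $a_0,\dots,a_J,b_{-1},\dots,b_J\in C^\infty(M\times M)$, supported in $\{d\le4\delta\}$, which satisfy \eqref{heat1} and \eqref{heat2}.
\end{lemm}

\begin{proof}
Write $x=\exp_yX$, $r=|X|=d(x,y)$ and $dv_g=\Theta(X)\,dX$, so that $\Theta(0)=1$. By Gauss's lemma, a function $\varphi(r)$ has gradient $\varphi'\partial_r$ and Laplacian $\varphi''+\big(\frac{n-1}r+\frac{\partial_r\Theta}{\Theta}\big)\varphi'$. Now $G_z$ solves the Euclidean heat equation in $(z,X)$, and $\partial_rG_z=-\frac r{2z}G_z$. Hence, for every smooth function $a$,
\[
(\partial_z-\Delta_g)(G_zz^ja)=G_z\big(z^{j-1}L_ja-z^j\Delta_ga\big),\qquad L_ja=\Theta^{-1/2}(r\partial_r+j)(\Theta^{1/2}a).
\]
So \eqref{heat1} holds with $b_{j-1}=L_ja_j-\Delta_ga_{j-1}$ for $0\le j\le J+1$, where $a_{-1}=a_{J+1}=0$. The equations $L_0u_0=0$ and $L_ju_j=\Delta_gu_{j-1}$, $j\ge1$, are solved by
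\[
u_0=\Theta^{-1/2},\qquad u_j(X)=\Theta^{-1/2}(X)\int_0^1\sigma^{j-1}\big(\Theta^{1/2}\Delta_gu_{j-1}\big)(\sigma X)\,d\sigma .
\]
These functions are smooth in $(x,y)$ as long as $d(x,y)$ is less than the injectivity radius. It remains to take $a_j=\chi u_j$, where $\chi\in C_0^\infty(\{d<4\delta\})$ equals $1$ near $\{d\le3\delta\}$.
\end{proof}

\subsection{H\"ormander's lemma}

We need only the simplest case of the $L^2$ estimate of \cite{Ho73}.

\begin{lemm}\label{horm}
Let $V\subset\xR^l$ be an open cube, let $\phi\in C^\infty(\overline V\times\overline V)$ be real and satisfy \eqref{definite}, and let $a\in C_0^\infty(V\times V)$. For $s>0$, the operator $S$ with kernel $e^{i\phi(x,y)/s}a(x,y)$ satisfies
\[
\Vert S\Vert_{L^2(\xR^l)\to L^2(\xR^l)}\le Cs^{l/2}.
\]
The constant depends only on $V$, on $c$, and on bounds for finitely many derivatives of $\phi$ and $a$.
\end{lemm}

\begin{proof}
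For $x\ne\tilde x$ in $V$, set $\xi=(x-\tilde x)/|x-\tilde x|$ and $\Lambda=|x-\tilde x|/s$. The kernel of $SS^*$ at $(x,\tilde x)$ is
\[
\int e^{i\Lambda\gamma(y)}a(x,y)\overline{a(\tilde x,y)}\,dy,\qquad
\gamma(y)=\int_0^1\xi\cdot\nabla_x\phi\big(\tilde x+\sigma(x-\tilde x),y\big)\,d\sigma .
\]
The derivatives of $\gamma$ are bounded uniformly in $(x,\tilde x)$, and $\xi\cdot\nabla\gamma\le-c$ by \eqref{definite}. If $\Lambda\ge1$ we integrate by parts $l+1$ times in the direction $\xi$; otherwise we take absolute values. In both cases the kernel is at most $C(1+|x-\tilde x|/s)^{-l-1}$ in modulus. Schur's test gives $\Vert SS^*\Vert\le Cs^l$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGT04} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. 126 (2004), 569--605.

\bibitem{BGT07} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Restrictions of the Laplace--Beltrami eigenfunctions to submanifolds}, Duke Math. J. 138 (2007), 445--486.

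\bibitem{BZ16} N. Burq and C. Zuily, \emph{Concentration of Laplace eigenfunctions and stabilization of weakly damped wave equation}, Comm. Math. Phys. 345 (2016), 1055--1076. We refer to the version arXiv:1503.02058.

\bibitem{Ho73} L. H\"ormander, \emph{Oscillatory integrals and multipliers on $FL^p$}, Ark. Mat. 11 (1973), 1--11.

\bibitem{Hu09} R. Hu, \emph{$L^p$ norm estimates of eigenfunctions restricted to submanifolds}, Forum Math. 21 (2009), 1021--1052.

\bibitem{Ka66} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. 162 (1966), 258--279.

\bibitem{KTZ07} H. Koch, D. Tataru and M. Zworski, \emph{Semiclassical $L^p$ estimates}, Ann. Henri Poincar\'e 8 (2007), 885--916.

\bibitem{Kr16} K. Krupchyk, \emph{$L^p$ concentration estimates for the Laplacian eigenfunctions near submanifolds}, arXiv:1604.05769.

\bibitem{MP49} S. Minakshisundaram and \AA. Pleijel, \emph{Some properties of the eigenfunctions of the Laplace-operator on Riemannian manifolds}, Canad. J. Math. 1 (1949), 242--256.

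\bibitem{So88} C. D. Sogge, \emph{Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds}, J. Funct. Anal. 77 (1988), 123--138.

\bibitem{Ta10} M. Tacy, \emph{Semiclassical $L^p$ estimates of quasimodes on submanifolds}, Comm. Partial Differential Equations 35 (2010), 1538--1562; arXiv:0905.2240.

\bibitem{Ta16} M. Tacy, \emph{A note on constructing sharp examples for $L^p$ norms of eigenfunctions and quasimodes near submanifolds}, arXiv:1605.03698.

\bibitem{WZ26} X. Wang and C. Zhang, \emph{Endpoint eigenfunction restriction estimates in codimension two}, arXiv:2609.18290.

\end{thebibliography}

\end{document}
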